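\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\height}{ht}
\def\mm{{\mathfrak m}} \def\nn{{\mathfrak n}} \def\pp{{\mathfrak p}}
\def\To{\longrightarrow} \def\sk{\smallskip}

\begin{document}
\title[Elementary proofs of linear bounds]{Elementary proofs of asymptotic
linear bounds for the regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the linear bounds of Herzog, Hoa and Trung for the
Castelnuovo-Mumford regularity. For $\dim R/I\le 1$, their theorem on initial
ideals is obtained by showing that $\reg(\ini(I^n))$ is subadditive in $n$.
\end{abstract}
\maketitle

\section*{Introduction}

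Let $I$ be a homogeneous ideal in a polynomial ring $R$ over a field, and let
$d(I)$ be the largest degree of a minimal generator of $I$. For
$\dim R/I\le 1$, the inequality $\reg(I^n)\le n\reg(I)$ goes back to Chandler
[Ch] and to Geramita, Gimigliano and Pitteloud [GGP]. Conca and Herzog [CH]
extended it to products. In any dimension, Cutkosky, Herzog and Trung [CHT] and
Kodiyalam [Ko] found that $\reg(I^n)$ is eventually linear, of slope at most
$d(I)$.

Herzog, Hoa and Trung asked whether the regularity divided by $n$ converges for
three related families, whose Rees algebras may fail to be Noetherian. Their
principal results are the following.

\begin{Theorem}\label{main} {\rm [HHT]}\par
{\rm (1)} If $R$ is a Noetherian local ring and $\dim R/I\le 1$, then the
regularity of the associated graded ring $G(R/I^n)$ has a linear bound.\par
{\rm (2)} If $R$ is a polynomial ring and $I$ is homogeneous, then the
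regularity of the symbolic powers of $I$ has a linear bound, provided that
$\dim R/I\le 2$, or $R/I$ is singular in dimension at most one, or $I$ is
monomial.\par
{\rm (3)} If $R$ is a polynomial ring, $I$ is homogeneous and $\dim R/I\le 1$,
then $\reg(\ini(I^n))\le n\reg(\ini(I))$, and $\reg(\ini(I^n))/n$ has a limit.
This limit is at most $\max\{d(I),r(R/\ini(I))+1\}$, where $r$ denotes the
reduction number.
\end{Theorem}

The restrictions in (2) cannot be dropped: H\`a and T.~N.~Trung [HaT] have
constructed a prime ideal of dimension three whose symbolic powers have
regularity of quadratic growth. In the positive direction, H\`a, Nguyen and
Nguyen [HNN] used subadditivity to obtain the limit for graded families with
Artinian quotients and, over an uncountable field, with Cohen-Macaulay quotients
of constant dimension. The rings in (1) and (3) need not be Cohen-Macaulay, and
we know of no proofs of these two statements other than the original ones.

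We shall prove all of Theorem \ref{main}, in the precise forms given in [HHT].
The simplification lies in (1) and (3). Both are deduced from one elementary
fact: in dimension one, the regularity records the degree from which
multiplication by a linear parameter is bijective. \sk

There are three sections, one for each part of the theorem. \sk

Section 1 contains this fact and the proof of (1). The original proof rests on
Swanson's theorem on primary decompositions of powers [Sw], on Trung's
description of the regularity of an associated graded ring [T], and on generic
minimal reductions. None of these is needed here. Apart from a reduction of the
maximal ideal of $R/I$, we use only that one ascending chain of annihilators is
stationary. \sk

Section 2 treats (2). Here we keep the outline of [HHT] and claim no new idea.
We replace the two theorems quoted there by direct proofs of the inequalities
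that are actually used. \sk

Section 3 is devoted to (3). The proof in [HHT] compares the local cohomology,
the saturation and the reduction number of a flat family over $k[t]_{(t)}$ with
those of its fibres. It then appeals to [Ch], [GGP], to the eventual linearity
of $\reg(I^n)$, and to a limit theorem for reduction numbers. We work with
Hilbert functions instead and prove directly that
$$\reg(\ini(IJ))\le \reg(\ini(I))+\reg(\ini(J))$$
in dimension at most one. This gives the linear bound and the limit at once, and
shows in addition that the limit is an infimum. Of the earlier sections, only
Lemmas \ref{criterion} and \ref{powers} are used. \sk

Throughout, $n$ is a positive integer. The proofs quote only textbook facts.

\section{Regularity and multiplication by a parameter}

Let $A$ be a standard graded algebra over a field $k$ and $E$ a finitely
generated graded $A$-module. Recall that
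$$\reg(E)=\max\{i+j \mid H^i_{A_+}(E)_j\ne 0\}.$$
This number is not affected by an extension of $k$. \sk

\noindent{\bf Definition.} We call $z\in A_1$ a {\it parameter} for $A$ if
$A/zA$ has finite length. \sk

If $k$ is infinite and $\dim A\le 1$, a general linear form is a parameter. If
$\dim A=0$, so is $z=0$. The next lemma is a form of the criterion of Bayer and
Stillman [BS] in dimension at most one; see [Ca] for the relation with Hilbert
functions in general.

\begin{Lemma}\label{criterion}
Let $z$ be a parameter for $A$ and let $s\ge 1$. The following are
equivalent:\par
{\rm (a)} $\reg(A)<s$;\par
{\rm (b)} the map $z\colon A_{j-1}\to A_j$ is surjective for $j=s$ and bijective
for $j>s$;\par
{\rm (c)} $A_s=zA_{s-1}$, and $\dim_k A_j$ is constant for $j\ge s$.
\end{Lemma}

\begin{proof}
As $zA$ has radical $A_+$, the local cohomology of $A$ is the cohomology of the
complex $A\to A_z$. Thus (a) says that $A_j\to (A_z)_j$ is surjective for
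$j=s-1$ and bijective for $j\ge s$. This is equivalent to (b), because $(A_z)_j$
is the direct limit of $A_j\xrightarrow{z}A_{j+1}\xrightarrow{z}\cdots$.
Finally, $A_s=zA_{s-1}$ implies $A_j=zA_{j-1}$ for all $j\ge s$, so (b) and (c)
are equivalent by counting dimensions.
\end{proof}

For a local ring $(B,\nn)$ put $G(B)=\bigoplus_{j\ge 0}\nn^j/\nn^{j+1}$.

\begin{Theorem}\label{local} {\rm [HHT, Theorem 1.7]}
Let $I$ be a proper ideal of a Noetherian local ring $(R,\mm)$ with
$\dim R/I\le 1$. There is an integer $c$ such that $\reg(G(R/I^n))<cn$ for
all $n$.
\end{Theorem}

\begin{proof}
Passing to $R[X]_{\mm R[X]}$, we may assume that the residue field is infinite.
Choose $z\in\mm$ whose class in $G(R/I)_1$ is a parameter. By Nakayama's lemma
there is $p\ge 1$ with $\mm^p\subseteq z\mm^{p-1}+I$, that is,
$\mm^p=z\mm^{p-1}+(I\cap\mm^p)$. Taking $n$th powers gives
\begin{equation}\label{onto}
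\mm^{pn}\subseteq z\mm^{pn-1}+I^n.
\end{equation}

In the Noetherian ring $\bigoplus_{i\ge 0} I^i/I^{i+1}$, the annihilators of the
powers of $z$ are constant from some power $z^q$ on. In other words, for every
$i\ge 0$,
$$v\in I^i \text{ and } z^lv\in I^{i+1} \text{ for some } l
\quad\Longrightarrow\quad z^qv\in I^{i+1}.$$
Suppose that $u\in R$ and $z^lu\in I^n$ for some $l$. Applying this implication
to $v=z^{qi}u$ for $i=0,\ldots,n-1$ in turn, we get $z^{qn}u\in I^n$. Hence
multiplication by $z$ is injective on $z^{qn}B$, where $B=R/I^n$.

Let $\nn=\mm B$ and $j\ge (p+q)n-1$. By \eqref{onto} we have $\nn^{j+1}=z\nn^j$
and $\nn^j\subseteq z^{qn}B$. So $z\colon\nn^j\to\nn^{j+1}$ is bijective for all
these $j$, and therefore so is the induced map $G(B)_j\to G(B)_{j+1}$. Lemma
\ref{criterion} yields $\reg(G(B))<(p+q)n$.
\end{proof}

\noindent{\it Remark.} Multiplying reduction equations, as in \eqref{onto} and
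again in Section 3, is a device from the proof of [HHT, Theorem 1.5]. The
uniform annihilation in the second paragraph is known in greater generality
[Gh, Theorem 3.1]; compare also Yao's proof [Y] of Swanson's theorem. \sk

The constant $c$ cannot be read off from $G(R/I)$. \sk

\noindent{\bf Example.} Let $R=k[[x,z]]/(x^2,xz^q)$ with $q\ge 1$, and let
$I=(x)$. Then $G(R/I)=k[z]$, whereas $G(R/I^2)=k[x,z]/(x^2,xz^q)$ has
regularity $q$.

\section{Regularity of symbolic powers}

From now on $R=k[x_1,\ldots,x_m]$, $\mm=(x_1,\ldots,x_m)$, and $I$ is a nonzero
proper homogeneous ideal. We use the standard formulas
$$\reg(I)=\reg(R/I)+1
=\max\{j-i\mid \operatorname{Tor}_i^R(k,I)_j\neq 0\}$$
(see [E, Section 20.5 and Appendix 4]). The first lemma, together with its
method of proof, is the easy part of the theorem of [CHT] and [Ko].

\begin{Lemma}\label{powers}
There is an integer $e$ such that $\reg(I^n)\le d(I)n+e$ for all $n$.
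\end{Lemma}

\begin{proof}
The Koszul homology
$$H=\bigoplus_i H_i(x_1,\ldots,x_m;R[It])
=\bigoplus_{i,l\ge 0}\operatorname{Tor}_i^R(k,I^l)t^l$$
is a finitely generated bigraded module over the Noetherian ring $R[It]$, and
$\mm H=0$. Choose finitely many bihomogeneous generators, and let $e$ bound
their degrees in $x_1,\ldots,x_m$. Then $\operatorname{Tor}_i^R(k,I^n)t^n$ is
spanned over $k$ by products of one of these generators with at most $n$
elements $ft$, where $f\in I$ is a form of degree at most $d(I)$. So it vanishes
in degrees above $d(I)n+e$.
\end{proof}

For an ideal $J$ of $R$ put $I^{(n)}=\bigcup_{l}(I^n:J^l)$. This ideal is
obtained from a homogeneous primary decomposition of $I^n$ by omitting the
components whose radicals contain $J$. Taking for $J$ the intersection of the
embedded primes of $I^n$ gives the ordinary $n$th symbolic power. We disregard
the trivial case $I^{(n)}=R$.

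\begin{Theorem}\label{symbolic} {\rm [HHT, Proposition 2.2, Theorem 2.3]}
If $\dim R/J\le 1$, then
$$\reg(I^{(n)})\le\reg(I^n)\le d(I)n+e$$
for all $n$, where $e$ depends only on $I$.
\end{Theorem}

\begin{proof}
If $J\not\subseteq\mm$, then $I^{(n)}=I^n$. Otherwise $H^0_\mm(R/I^{(n)})=0$.
Moreover, $I^{(n)}/I^n$ is killed by a power of $J$, so it has dimension at most
one. Hence $H^i_\mm(R/I^n)\to H^i_\mm(R/I^{(n)})$ is surjective for $i\ge 1$.
This proves the first inequality, and the second is Lemma \ref{powers}.
\end{proof}

\begin{Corollary} {\rm [HHT, Corollaries 2.4, 2.5]}
Suppose that $\dim R/I\le 2$, or that $R/I$ is singular in dimension at most
one. Then the ordinary symbolic powers satisfy $\reg(I^{(n)})\le d(I)n+e$ for
all $n$.
\end{Corollary}

\begin{proof}
Let $\pp$ be an embedded prime of $I^n$. Then $\dim R/\pp<\dim R/I$. Also,
$(R/I)_\pp$ is not regular, since otherwise $I_\pp$ would be generated by a
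regular sequence and its powers would be unmixed. Under either hypothesis,
therefore, $\dim R/\pp\le 1$. Apply Theorem \ref{symbolic} to the intersection
$J$ of these primes.
\end{proof}

For monomial ideals we need a bound of Hoa and Trung [HoT, Theorem 3.1]. It
follows from the usual exact sequence attached to a variable.

\begin{Lemma}\label{lcm}
Let $K$ be a proper ideal generated by divisors of a monomial $g$. Then
$\reg(R/K)\le\deg g-\height K$.
\end{Lemma}

\begin{proof}
If $K$ is generated by variables, then $\reg(R/K)=0$ and $\height K\le\deg g$.
Otherwise let $x$ be a variable dividing a minimal monomial generator of degree
at least two. The ideals $K:x$ and $(K,x)$ are proper and strictly contain $K$.
They are generated by divisors of $g/x$ and of $g$, respectively. We conclude by
Noetherian induction on $K$, using
$$0\To (R/(K:x))(-1)\To R/K\To R/(K,x)\To 0$$
and the fact that the regularity of the middle term is at most the larger of the
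other two.
\end{proof}

\begin{Theorem} {\rm [HHT, Theorem 2.9]}
Let $I$ be generated by monomials with least common multiple $f$, and let $J$ be
any ideal. Then, for all $n$,
$$\reg(I^{(n)})\le n\deg f-\height I+1.$$
\end{Theorem}

\begin{proof}
The associated primes of $I^n$ are monomial, so we may replace $J$ by the ideal
generated by the monomials occurring in its elements. Then $I^{(n)}$ is a finite
intersection of ideals $I^n:u$ with $u$ a monomial. Now $I^n$ is generated by
divisors of $f^n$, and this property is preserved by such colons and by
intersections. Apply Lemma \ref{lcm}, noting that
$\height I^{(n)}\ge\height I$.
\end{proof}

\section{Regularity of initial ideals}

In this section initial ideals are taken with respect to a fixed term order or a
fixed integral weight function. The proofs are the same in both cases. They use
the obvious inclusion $\ini(I)\ini(J)\subseteq\ini(IJ)$ and two standard facts
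(see [E, Chapter 15] and [HH, Section 3.3]): the rings $R/I$ and $R/\ini(I)$
have the same Hilbert function, and $\reg(I)\le\reg(\ini(I))$. After a field
extension we may assume that $k$ is infinite.

\begin{Proposition}\label{product}
Let $I$ and $J$ be nonzero proper homogeneous ideals with $\dim R/I\le 1$ and
$\dim R/J\le 1$. Then
$$\reg(\ini(IJ))\le\reg(\ini(I))+\reg(\ini(J)).$$
\end{Proposition}

\begin{proof}
Put $a=\reg(\ini(I))$, $b=\reg(\ini(J))$ and $A=R/I$. Choose a common parameter
$z$ for $A$, $R/\ini(I)$ and $R/\ini(J)$. Lemma \ref{criterion} gives
$\mm^a\subseteq(\ini(I),z)$ and $\mm^b\subseteq(\ini(J),z)$, whence
$$\mm^{a+b}\subseteq(\ini(IJ),z).$$
By the same lemma, it remains to show that the Hilbert function of $R/\ini(IJ)$
is constant from degree $a+b$ on. This function is the sum of the Hilbert
functions of $R/\ini(J)$ and $J/IJ$, and the first of these is constant from
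degree $b$ on.

Since $\reg(J)\le b$, tensoring a minimal free presentation of $J$ with $A$
gives an exact sequence
$$P\To Q\To J/IJ\To 0,$$
where $P$ is a direct sum of modules $A(-i)$ with $i\le b+1$, and $Q$ is a
direct sum of modules $A(-i)$ with $i\le b$. Let $j>a+b$. As $\reg(A)<a$, Lemma
\ref{criterion} shows that $z\colon P_{j-1}\to P_j$ is surjective and
$z\colon Q_{j-1}\to Q_j$ is bijective. Hence the induced map of cokernels
$(J/IJ)_{j-1}\to(J/IJ)_j$ is bijective, as required.
\end{proof}

\noindent{\it Remark.} The use of a presentation of $J$ comes from the proof of
[CH, Theorem 2.5], which follows [Ch] and bounds the saturation degree of a
product by a computation with syzygies. \sk

If $\dim A=1$, the {\it reduction number} $r(A)$ is the least $r\ge 0$ such that
$A_{r+1}=zA_r$ for some $z\in A_1$. If $\dim A=0$, it is defined in the same way
with $z=0$.

\begin{Theorem}\label{initial} {\rm (cf. [HHT, Theorems 3.4, 3.5])}
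Let $\dim R/I\le 1$. Then\par
{\rm (i)} $\reg(\ini(I^n))\le n\reg(\ini(I))$ for all $n$;\par
{\rm (ii)} the sequence $\reg(\ini(I^n))/n$ converges to its infimum, which is
at most $\max\{d(I),\,r(R/\ini(I))+1\}$.
\end{Theorem}

\begin{proof}
By Proposition \ref{product}, the positive integers $c_n=\reg(\ini(I^n))$
satisfy $c_{n+n'}\le c_n+c_{n'}$. This gives (i), and by Fekete's lemma it
implies that $c_n/n$ converges to $\inf_n c_n/n$.

To bound the limit, put $r=r(R/\ini(I))$ and choose $z\in R_1$ with
$\mm^{r+1}\subseteq(\ini(I),z)$. Then $\mm^{(r+1)n}\subseteq(\ini(I^n),z)$. The
Hilbert function of $R/\ini(I^n)$ is that of $R/I^n$, which is constant from
degree $\reg(I^n)$ on by Lemma \ref{criterion}, applied with any parameter for
$R/I^n$. Applying the same lemma to $R/\ini(I^n)$ and $z$, we obtain
$$c_n\le\max\{\reg(I^n),\,(r+1)n\}.$$
Now use Lemma \ref{powers}, divide by $n$, and let $n\to\infty$.
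\end{proof}

\section*{References}

\noindent [BS] D. Bayer and M. Stillman, A criterion for detecting
$m$-regularity, Invent. Math. 87 (1987), 1--11.\par

\noindent [Ca] G. Caviglia, Bounds on the Castelnuovo-Mumford regularity of
tensor products, Proc. Amer. Math. Soc. 135 (2007), 1949--1957.\par

\noindent [Ch] K. A. Chandler, Regularity of the powers of an ideal, Comm.
Algebra 25 (1997), 3773--3776.\par

\noindent [CH] A. Conca and J. Herzog, Castelnuovo-Mumford regularity of
products of ideals, Collect. Math. 54 (2003), 137--152.\par

\noindent [CHT] S. D. Cutkosky, J. Herzog and N. V. Trung, Asymptotic behaviour
of the Castelnuovo-Mumford regularity, Compositio Math. 118 (1999),
243--261.\par

\noindent [E] D. Eisenbud, Commutative algebra with a view toward algebraic
geometry, Springer, 1995.\par

\noindent [GGP] A. V. Geramita, A. Gimigliano and Y. Pitteloud, Graded Betti
numbers of some embedded rational $n$-folds, Math. Ann. 301 (1995),
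363--380.\par

\noindent [Gh] D. Ghosh, Existence of special primary decompositions in
multigraded modules, arXiv:1409.5518.\par

\noindent [HNN] T. H. H\`a, H. D. Nguyen and T. T. Nguyen, Asymptotic regularity
of graded families of ideals, arXiv:2501.07710.\par

\noindent [HaT] T. H. H\`a and T. N. Trung, The regularity function of symbolic
powers of homogeneous ideals, arXiv:2612.09107.\par

\noindent [HH] J. Herzog and T. Hibi, Monomial ideals, Springer, 2011.\par

\noindent [HHT] J. Herzog, L. T. Hoa and N. V. Trung, Asymptotic linear bounds
for the Castelnuovo-Mumford regularity, Trans. Amer. Math. Soc. 354 (2002),
1793--1809; arXiv:math/0101086.\par

\noindent [HoT] L. T. Hoa and N. V. Trung, On the Castelnuovo-Mumford regularity
and the arithmetic degree of monomial ideals, Math. Z. 229 (1998),
519--537.\par

\noindent [Ko] V. Kodiyalam, Asymptotic behaviour of Castelnuovo-Mumford
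regularity, Proc. Amer. Math. Soc. 128 (2000), 407--411.\par

\noindent [Sw] I. Swanson, Powers of ideals. Primary decompositions, Artin-Rees
lemma and regularity, Math. Ann. 307 (1997), 299--313.\par

\noindent [T] N. V. Trung, The Castelnuovo regularity of the Rees algebra and
the associated graded ring, Trans. Amer. Math. Soc. 350 (1998), 2813--2832.\par

\noindent [Y] Y. Yao, Primary decomposition: compatibility, independence and
linear growth, Proc. Amer. Math. Soc. 130 (2002), 1629--1637.\par

\end{document}
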